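\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Mean ergodicity of positive operators vs reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite-dimensional AM-space on which every operator is a weakly compact perturbation of a multiple of the identity. On this Banach lattice all positive power-bounded operators and all contractions are uniformly mean ergodic. Thus a Banach lattice on which every positive power-bounded operator is mean ergodic need not be reflexive. This settles the case left open by theorems of Zaharopol and Emel'yanov. No additional set-theoretic axioms are used.
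\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

For an operator $T$ on a Banach space put $M_n(T):=\frac1n\sum_{k=0}^{n-1}T^k$. One calls $T$ \emph{Ces\`aro bounded} if this sequence is bounded, \emph{mean ergodic} if it converges strongly, and \emph{uniformly mean ergodic} if it converges in operator norm. Reflexivity of the space guarantees that all power-bounded operators are mean ergodic, and Sucheston \cite{sucheston} asked whether such ergodic behaviour in turn implies reflexivity. Fonf, Lin and Wojtaszczyk proved that it does for spaces with a basis \cite{flw2001}. They also found a non-reflexive Banach space on which all contractions are mean ergodic \cite{flw2010}.

On a Banach lattice the natural test operators are the positive ones. Zaharopol \cite{zaharopol} showed that a countably order complete Banach lattice is reflexive if every positive power-bounded operator on it is mean ergodic; see \cite{raebiger} for further work in this direction. Emel'yanov \cite{emelyanov1997} removed the completeness assumption at the cost of positivity: on each Banach lattice which is not countably order complete he found a power-bounded operator that is not mean ergodic, but it has the form $I-K$ with $K$ positive and compact. An account of these results is given in \cite{emelyanov2007}. They leave the following question, which to our knowledge has not been answered.

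\begin{quote}
\emph{Is a Banach lattice reflexive if every positive power-bounded operator on it is mean ergodic?}
\end{quote}

We show that the answer is negative. Our construction bears some resemblance to one of Gerlach and Gl\"uck \cite{gg}. They assemble a weighted graph from infinitely many ladders and choose the weights so that a limit of an orbit of the associated positive operator fails to lie in the space. We use a graph of ladders to define the Banach lattice itself, and choose the weights so that every non-constant multiplier maps some vector out of the space. The remaining operators are removed by a recursion of the kind that Haydon \cite{haydon} and Koszmider \cite{koszmider} developed for $C(K)$-spaces. Koszmider's spaces, on which every operator is a multiplication plus a weakly compact operator, are the closest predecessors of our example. They cannot answer the question, because on every infinite-dimensional $C(K)$-space some positive contractive multiplication operator is not mean ergodic.

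In Section~\ref{sec:graph} we construct the lattice $E$. In Section~\ref{sec:operators} we prove that each operator $T$ on $E$ equals $\lambda I+W$ with $W$ weakly compact, and that $W$ is positive whenever $T$ is (Theorem~\ref{thm:few}). From this we deduce in Section~\ref{sec:ergodic} that every positive Ces\`aro bounded operator and every contraction on $E$ is uniformly mean ergodic. As a by-product, order completeness cannot be omitted from the criterion for KB-spaces in \cite[Thm 3.3]{gg}. We finish by explaining why no counterexample can be separable.

Operators are bounded and linear, scalars are real except in spectral arguments, and sublattices are vector sublattices. We write $\fc:=2^{\aleph_0}$. A family of infinite subsets of $\N$ is \emph{almost disjoint} if any two distinct members have finite intersection; there are such families of cardinality $\fc$. For Banach lattices we refer to \cite{ab,meyer}.

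\section{A Banach lattice on a weighted graph}
\label{sec:graph}

The lattice $E$ will be a closed sublattice of $\ell^\infty(V)$, where $V$ is the vertex set of a graph. We first define a larger lattice $Y$ and then select $E$ inside it.

We begin with a fact about disjoint sums which holds for any set $V$. If $(f_n)$ is a bounded disjoint sequence in $\ell^\infty(V)_+$ and $A\subseteq\N$, we write $f_A$ for the pointwise sum $\sum_{n\in A}f_n$. Note that $\norm{f_A}\le\sup_n\norm{f_n}$ and $f_A\wedge f_{A'}=f_{A\cap A'}$.

\begin{lem}\label{lem:sums}
Let $F$ be a closed sublattice of $\ell^\infty(V)$, let $(f_n)$ be a bounded disjoint sequence in $F_+$, and let $\cA$ be an almost disjoint family with $f_A\in F$ for all $A\in\cA$. For each $\mu\in F^*$, all but countably many $A\in\cA$ satisfy
\[ \mu(f_A)=\sum_{n\in A}\mu(f_n). \]
\end{lem}

\begin{proof}
We may assume that $\mu\ge0$. Put
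\[ r(A):=\mu(f_A)-\sum_{n\in A}\mu(f_n)=\lim_{N\to\infty}\mu\big(f_{A\setminus\{1,\dots,N\}}\big)\ge0. \]
If $A_1,\dots,A_k\in\cA$ are distinct, the sets $A_i\setminus\{1,\dots,N\}$ are pairwise disjoint for large $N$. Hence $\sum_{i=1}^k r(A_i)\le\norm{\mu}\sup_n\norm{f_n}$. So $r(A)>0$ for at most countably many $A$.
\end{proof}

We now build the graph, starting from a single vertex, $V_0:=\{o\}$. Suppose that $V_k$ is defined. For every quadruple $\rho=(k,u,v,\xi)$ with $u,v\in V_k$ and $\xi<\omega_1$ we take new vertices $a_n^\rho$ and $b_n^\rho$, $n\in\N$. We draw an edge of weight $1/n$ from $u$ to $a_n^\rho$ and an edge of weight $1/n$ from $v$ to $b_n^\rho$; see Figure~\ref{fig:ladder}. The set of these new vertices is called the \emph{ladder} $\rho$. Its \emph{feet} $u$ and $v$ may coincide. Let $V_{k+1}$ be the union of $V_k$ and all these ladders. The new ladders and vertices are said to be of \emph{generation} $k+1$, and $o$ is of generation $0$. Finally, let $V:=\bigcup_kV_k$. This set has cardinality $\aleph_1$, and distinct ladders are disjoint subsets of it.

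\begin{figure}[h]
\begin{tikzpicture}[every node/.style={font=\small}]
\node[circle,draw] (u) at (0,2.2) {$u$};
\node[circle,draw] (v) at (0,-2.2) {$v$};
\foreach \n in {1,2,3}{
 \node[circle,draw,inner sep=2pt] (a\n) at (2*\n-2,0.55) {$a_{\n}$};
 \node[circle,draw,inner sep=2pt] (b\n) at (2*\n-2,-0.55) {$b_{\n}$};
 \draw[->] (u) -- node[pos=0.55,fill=white,inner sep=1pt] {$1/\n$} (a\n);
 \draw[->] (v) -- node[pos=0.55,fill=white,inner sep=1pt] {$1/\n$} (b\n);
}
\node at (5.2,0.55) {$\cdots$};
\node at (5.2,-0.55) {$\cdots$};
\draw[dashed] (6.1,0.55) -- node[right] {equal limits} (6.1,-0.55);
\end{tikzpicture}
\caption{A ladder with feet $u$ and $v$. Its only rung lies at infinity and stands for condition (Y2) below.}
\label{fig:ladder}
\end{figure}

Exactly one edge ends at each vertex $t\ne o$. We denote its weight by $w(t)$ and its starting point, which is of smaller generation, by $\pi(t)$. As in \cite[Section~2]{gg}, the graph defines a positive operator $S$ on $\ell^\infty(V)$, namely
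\[ (Sf)(o):=0,\qquad (Sf)(t):=w(t)f(\pi(t))\quad(t\ne o). \]
For $f\in\ell^\infty(V)$ put $D(f):=\{t\in V: f(t)\ne(Sf)(t)\}$. Fix a free ultrafilter $\cU$ on $\N$.

\begin{defn}
Let $Y$ be the set of all $f\in\ell^\infty(V)$ such that
\begin{enumerate}
\item[(Y1)] $D(f)$ is countable;
\item[(Y2)] $\lim_{n\to\cU}f(a_n^\rho)=\lim_{n\to\cU}f(b_n^\rho)$ for every ladder $\rho$.
\end{enumerate}
For $v,t\in V$ let $e_v(t)$ be the product of the weights along the path from $v$ to $t$, with $e_v(v):=1$ and $e_v(t):=0$ if there is no such path. For a ladder $\rho$ let $z_\rho:=\sum_{t\in\rho}e_t$, the sum being pointwise. We denote by $B$ the set of all functions $e_v$ and $z_\rho$.
\end{defn}

The weights $1/n$ are chosen for the following reason. By (Y1), a function in $Y$ reproduces its values at $u$ and $v$, damped by $1/n$, on almost all ladders with these feet. Since the weights tend to $0$, condition (Y2) does not link the two values. A multiplier, however, does not see the weights, so it will have to take the same value at $u$ and $v$.

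\begin{lem}\label{lem:Y}
\begin{enumerate}[\upshape(a)]
\item $Y$ is a closed sublattice of $\ell^\infty(V)$ of cardinality at most $\fc$.
\item $B$ is contained in $Y$ and is a countable union of disjoint families of positive functions of norm $1$. At each vertex only finitely many members of $B$ are non-zero.
\item Let $(f_n)$ be a bounded disjoint sequence in $Y_+$ and let $\cA$ be almost disjoint. Then $f_A\in Y$ for all but countably many $A\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
If a ladder $\rho$ with feet $u,v$ has finite intersection with $D(f)$, then $f(a_n^\rho)=f(u)/n$ and $f(b_n^\rho)=f(v)/n$ for large $n$. Therefore
\begin{equation}\label{eq:auto}
\text{$f$ satisfies (Y2) on every ladder that meets $D(f)$ in a finite set.}
\end{equation}
We also note that $D(f)\subseteq\bigcup_kD(g_k)$ if $f$ is the pointwise limit of $(g_k)$.

(a) The operator $S$ and the limits in (Y2) are continuous lattice homomorphisms. Together with the preceding observation, this shows that $Y$ is a closed sublattice. By induction on the generation, $f$ is determined by $f-Sf$, and there are only $\fc$ countably supported functions on $V$.

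(b) Distinct vertices $v,v'$ of the same generation cannot be joined by paths to a common vertex, so $e_v$ and $e_{v'}$ are disjoint. Hence $z_\rho$ has norm $1$ and equals $1$ on $\rho$, and the functions $z_\rho$ of a fixed generation are pairwise disjoint. We have $D(e_v)=\{v\}$ and $D(z_\rho)=\rho$, so \eqref{eq:auto} gives $B\subseteq Y$. The last assertion holds because each vertex can be reached from only finitely many vertices, each of which lies on at most one ladder.

(c) Every $D(f_A)$ is contained in the countable set $D:=\bigcup_nD(f_n)$. By \eqref{eq:auto} it remains to check (Y2) on the countably many ladders $\rho$ that meet $D$. For each of them apply Lemma~\ref{lem:sums} to $F=\ell^\infty(V)$ and the functional $f\mapsto\lim_{n\to\cU}\big(f(a_n^\rho)-f(b_n^\rho)\big)$, which vanishes at every $f_n$.
\end{proof}

For $G\subseteq Y$ let $\gen{G}$ be the closed sublattice generated by $B\cup G$. By a \emph{pair} we mean a pair $(P,Q)$ of non-empty countable subsets of $V$. A function $f$ \emph{separates} $(P,Q)$ if $\inf_Pf>\sup_Qf$, and a set of functions separates $(P,Q)$ if one of its members does. The functions that separate a given pair form an open subset of $\ell^\infty(V)$. Given a sequence $(t_n)$ in $V$ and $\emptyset\ne A\subsetneq\N$, we write
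\[ p_A:=\big(\{t_n:n\in A\},\ \{t_n:n\notin A\}\big). \]

\begin{lem}\label{lem:count}
Let $G\subseteq Y$ and $\kappa:=\abs{G}+\aleph_0$.
\begin{enumerate}[\upshape(a)]
\item For each sequence $(t_n)$ in $V$, the lattice $\gen{G}$ separates $p_A$ for at most $\kappa$ sets $A$.
\end{enumerate}
Suppose now that $\gen{G}$ does not separate the pair $(P,Q)$.
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{1}
\item If $x\in Y$ vanishes on $P\cup Q$, then $\gen{G\cup\{x\}}$ does not separate $(P,Q)$.
\item If $(x_i)_{i\in J}$ is a family in $Y$ with $x_i\wedge x_j\in\gen{G}$ for $i\ne j$, then $\gen{G\cup\{x_i\}}$ separates $(P,Q)$ for at most $\kappa$ indices $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $\Phi\colon\R^m\to\R$ a \emph{term} if it is built from the coordinates by finitely many rational linear combinations, maxima and minima. There are countably many terms. For $H\subseteq Y$, the functions $\Phi(g_1,\dots,g_m)$ with $g_1,\dots,g_m\in B\cup H$ are dense in $\gen{H}$. So if $\gen{H}$ separates a pair $(P,Q)$, there are such a function and rational numbers $r<s$ with
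\begin{equation}\label{eq:witness}
\Phi(g_1,\dots,g_m)\ge s\ \text{ on }P,\qquad \Phi(g_1,\dots,g_m)\le r\ \text{ on }Q.
\end{equation}
Any $g_l$ that vanishes on $P\cup Q$ can be replaced by $0$ and thus be omitted. This proves (b). By Lemma~\ref{lem:Y}(b), it also shows that only countably many members of $B$, determined by the set $P\cup Q$, are needed in \eqref{eq:witness}.

(a) The set $P\cup Q=\{t_n:n\in\N\}$ is the same for all $p_A$. Hence there are at most $\kappa$ tuples $(\Phi,g_1,\dots,g_m,r,s)$ to consider, and \eqref{eq:witness} determines $A$ from the tuple.

(c) If $\gen{G\cup\{x_i\}}$ separates $(P,Q)$, then a function $\Phi(x_i,g_1,\dots,g_m)$ with $g_1,\dots,g_m\in B\cup G$ is at least $s$ on $P$ and at most $r$ on $Q$. Again there are at most $\kappa$ tuples $(\Phi,g_1,\dots,g_m,r,s)$ to consider. Suppose that one tuple serves two indices $i\ne j$. At each vertex, $x_i\wedge x_j$ agrees with $x_i$ or with $x_j$. Hence $\Phi(x_i\wedge x_j,g_1,\dots,g_m)$ is also at least $s$ on $P$ and at most $r$ on $Q$. This function lies in $\gen{G}$, contrary to our assumption.
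\end{proof}

A \emph{task} consists of a bounded disjoint sequence $(f_n)$ in $Y_+$ and a sequence $(t_n)$ in $V$ such that $f_m(t_n)=0$ for all $m,n\in\N$.

\begin{prop}\label{prop:E}
There is a closed sublattice $E$ of $Y$ with $B\subseteq E$ and with the following property. For every task $\big((f_n),(t_n)\big)$ with all $f_n\in E$ there is an infinite set $A\subsetneq\N$ such that $f_A\in E$ and $E$ does not separate $p_A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Y}(a) there are at most $\fc$ tasks. List them as $(\tau_\alpha)_{\alpha<\fc}$ in such a way that each occurs $\fc$ times, and fix an almost disjoint family $\cA$ of cardinality $\fc$. At each stage $\alpha<\fc$ we choose a function $x_\alpha\in Y$ and possibly a pair. We maintain, for all $\alpha\le\fc$, the condition
\begin{equation}\label{eq:invariant}
F_\alpha:=\gen{\{x_\beta:\beta<\alpha\}}\ \text{ separates no pair chosen before stage $\alpha$.}
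\end{equation}
It is void for $\alpha=0$. It passes to limit ordinals $\alpha$, since the $F_\beta$ with $\beta<\alpha$ increase, their union is dense in $F_\alpha$, and separation is an open condition.

Assume \eqref{eq:invariant} for some $\alpha<\fc$, and let $\tau_\alpha=\big((f_n),(t_n)\big)$. If some $f_n$ lies outside $F_\alpha$, put $x_\alpha:=0$ and choose no pair. Otherwise let $\kappa:=\abs{\alpha}+\aleph_0<\fc$ and discard the following members $A$ of $\cA$.
\begin{itemize}
\item Those with $f_A\notin Y$. There are countably many by Lemma~\ref{lem:Y}(c).
\item Those for which $F_\alpha$ separates $p_A$. There are at most $\kappa$ by Lemma~\ref{lem:count}(a).
\item Those remaining sets for which $\gen{\{x_\beta:\beta<\alpha\}\cup\{f_A\}}$ separates an earlier pair. For distinct $A,A'\in\cA$ the function $f_A\wedge f_{A'}=f_{A\cap A'}$ is a finite sum and so belongs to $F_\alpha$. By Lemma~\ref{lem:count}(c), each of the at most $\kappa$ earlier pairs excludes at most $\kappa$ sets.
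\end{itemize}
At most $\kappa$ sets have been discarded, so some $A\in\cA$ remains. Put $x_\alpha:=f_A$ and choose the pair $p_A$. As $f_A$ vanishes at every $t_n$, Lemma~\ref{lem:count}(b) shows that $F_{\alpha+1}$ does not separate $p_A$. Thus \eqref{eq:invariant} holds for $\alpha+1$.

Let $E:=F_\fc$. Since $\fc$ has uncountable cofinality, every sequence in $E$ is contained in some $F_\alpha$ with $\alpha<\fc$. Each task occurs at arbitrarily late stages. So a task with all $f_n\in E$ is treated at a stage at which all $f_n$ are available, and the set $A$ chosen there has the required properties.
\end{proof}

\begin{rem}
Adding suprema of disjoint sequences while keeping prescribed pairs of countable sets unseparated is the method of Haydon \cite{haydon} and Koszmider \cite{koszmider}; see also Plebanek \cite{plebanek}. Lemma~\ref{lem:first} below adapts Koszmider's argument to lattices without unit. Forcing a function to agree at two points by joining them with $\omega_1\times\omega$ further points is an old device from topology, based on the Tychonoff plank; compare \cite{hewitt}. Banach lattices with no non-trivial multipliers, that is, with trivial centre, were found by Goullet de Rugy \cite{goullet} and Wickstead \cite{wickstead}. A trivial centre alone is not enough for our purpose. The point of the graph is that its relations survive the recursion, by Lemma~\ref{lem:Y}(c), and still act in the presence of a weakly compact error.
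\end{rem}

\section{The operators on $E$}
\label{sec:operators}

From now on $E$ is the lattice from Proposition~\ref{prop:E}. It is an AM-space, being a closed sublattice of $\ell^\infty(V)$, and it is infinite-dimensional since it contains $B$.

\begin{thm}\label{thm:few}
For every operator $T$ on $E$ there are $\lambda\in\R$ and a weakly compact operator $W$ on $E$ such that
\[ T=\lambda I+W\qquad\text{and}\qquad\norm{T}=\abs{\lambda}+\norm{W}. \]
If $T$ is positive, then $\lambda\ge0$ and $W\ge0$.
\end{thm}

We prepare the proof by two lemmas. The first relies on Rosenthal's lemma \cite{rosenthal} in the following form: if $c_{nm}\ge0$ and $\sup_n\sum_mc_{nm}<\infty$, there is an infinite set $M\subseteq\N$ such that $\sum_{m\in M\setminus\{n\}}c_{nm}<1$ for every $n\in M$. We write $\delta_t\in E^*$ for the evaluation at $t\in V$.

\begin{lem}\label{lem:first}
Let $T$ be an operator on $E$, let $(f_n)$ be a bounded disjoint sequence in $E_+$, and let $t_n\in V$ satisfy $f_n(t_n)=0$ for all $n$. Then $(Tf_n)(t_n)\to0$.
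\end{lem}

\begin{proof}
Suppose not, and put $\mu_n:=T^*\delta_{t_n}$. After passing to a subsequence and multiplying $T$ by a scalar, we have $\mu_n(f_n)\ge3$ for all $n$. Define
\[ c_{nm}:=\abs{\mu_n}(f_m)+\begin{cases}1&\text{if }f_m(t_n)\ne0,\\0&\text{otherwise.}\end{cases} \]
By disjointness, $\sum_mc_{nm}\le\norm{T}\sup_m\norm{f_m}+1$ for all $n$. Rosenthal's lemma yields a further subsequence for which
\begin{equation}\label{eq:rosenthal}
\sum_{m\ne n}\abs{\mu_n}(f_m)<1\quad\text{and}\quad f_m(t_n)=0\qquad\text{for all }m,n.
\end{equation}
In particular, every subsequence of $\big((f_n),(t_n)\big)$ is a task.

Let $(N_i)_{i<\omega_1}$ be an almost disjoint family of distinct subsets of $\N$. Apply Proposition~\ref{prop:E} to the subsequence indexed by $N_i$. We obtain an infinite set $A_i\subsetneq N_i$ such that $f_{A_i}\in E$ and $E$ does not separate
\[ \big(\{t_n:n\in A_i\},\ \{t_n:n\in N_i\setminus A_i\}\big). \]
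The sets $A_i$ form an uncountable almost disjoint family. By Lemma~\ref{lem:sums}, applied to each $\mu_n$, there is an index $i$ such that
\[ (Tf_{A_i})(t_n)=\sum_{m\in A_i}\mu_n(f_m)\qquad\text{for all }n\in\N. \]
By \eqref{eq:rosenthal}, this number is at least $2$ for $n\in A_i$ and at most $1$ for $n\notin A_i$. So the function $Tf_{A_i}\in E$ separates the above pair, a contradiction.
\end{proof}

Next we split an operator into its diagonal and off-diagonal parts. The functional $\delta_t$ is a lattice homomorphism, and it has norm $1$ because $e_t(t)=1$. Hence it is an atom of the AL-space $E^*$, and $\R\delta_t$ is a projection band. For an operator $T$ on $E$ we can therefore write
\begin{equation}\label{eq:split}
T^*\delta_t=\phi(t)\delta_t+\nu_t,\qquad\text{where }\ \phi(t)\in\R,\quad \abs{\nu_t}\wedge\delta_t=0.
\end{equation}
The norm of $E^*$ is additive on disjoint elements, so
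\begin{equation}\label{eq:norm}
\abs{\phi(t)}+\norm{\nu_t}\le\norm{T}\qquad(t\in V).
\end{equation}
Thus $(Rf)(t):=\nu_t(f)$ defines an operator $R\colon E\to\ell^\infty(V)$ with $Tf=\phi f+Rf$.

\begin{lem}\label{lem:second}
We have $\norm{Rf_n}\to0$ for every bounded disjoint sequence $(f_n)$ in $E_+$. Moreover, $Rg=0$ for all but countably many $g\in B$.
\end{lem}

\begin{proof}
We first claim that, given $f\in E_+$, $t\in V$ and $\varepsilon>0$, there is $h\in E$ with
\[ 0\le h\le f,\qquad h(t)=0,\qquad\abs{\nu_t}(f-h)<\varepsilon. \]
If $f(t)=0$, take $h=f$. Otherwise let $\eta>0$. Since $\abs{\nu_t}\wedge\delta_t=0$, the Riesz--Kantorovich formula provides $g\in E$ with $0\le g\le f$ and $g(t)+\abs{\nu_t}(f-g)<\eta$. The function $h:=\big(g-\frac{g(t)}{f(t)}f\big)^+$ lies between $0$ and $f$, vanishes at $t$, and satisfies
\[ \abs{\nu_t}(f-h)\le\eta+\eta\,\frac{\abs{\nu_t}(f)}{f(t)}. \]
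For small $\eta$ this proves the claim.

Now choose $t_n$ with $\norm{Rf_n}\le\abs{\nu_{t_n}(f_n)}+1/n$, and let $h_n$ be given by the claim for $f_n$, $t_n$ and $\varepsilon=1/n$. Then $(h_n)$ is bounded and disjoint, and $h_n(t_n)=0$. By Lemma~\ref{lem:first},
\[ \norm{Rf_n}\le\abs{\nu_{t_n}(h_n)}+\tfrac2n=\abs{(Th_n)(t_n)}+\tfrac2n\to0. \]

It follows that, for each $\varepsilon>0$, a bounded disjoint family in $E_+$ has only finitely many members $g$ with $\norm{Rg}\ge\varepsilon$. Together with Lemma~\ref{lem:Y}(b) this gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Call a vertex $v$ \emph{regular} if $Te_v=\phi e_v$, and a ladder $\rho$ \emph{regular} if $Tz_\rho=\phi z_\rho$. By Lemma~\ref{lem:second}, all but countably many vertices and ladders are regular.

We show that $\phi$ is constant on the regular vertices. Let $u,v$ be regular and choose $k$ with $u,v\in V_k$. Among the uncountably many pairwise disjoint ladders $(k,u,v,\xi)$ there is a regular one, say $\rho$, that misses the countable set $D(Te_u)\cup D(Te_v)$. For all $n$ we then have
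\[ \frac{\phi(a_n^\rho)}{n}=(Te_u)(a_n^\rho)=\frac{(Te_u)(u)}{n}=\frac{\phi(u)}{n}. \]
So $\phi(a_n^\rho)=\phi(u)$, and in the same way $\phi(b_n^\rho)=\phi(v)$. The function $Tz_\rho=\phi z_\rho$ agrees with $\phi$ on $\rho$ and belongs to $Y$. Condition (Y2) now gives $\phi(u)=\phi(v)$.

Let $\lambda$ be this common value and put $W:=T-\lambda I$. Fix $f\in E$ and $v\in V$. Uncountably many edges of weight $1$ start at $v$, and one of them ends at a regular vertex $t\notin D(Wf)$. Then $(Wf)(v)=(Wf)(t)$ and $\phi(t)=\lambda$. We have shown:
\begin{equation}\label{eq:W}
\text{for all $f\in E$ and $v\in V$ there is a regular $t$ with }(Wf)(v)=\nu_t(f).
\end{equation}

In particular, $\norm{Wf}\le\norm{Rf}$ for all $f\in E$. By Lemma~\ref{lem:second}, applied to positive and negative parts, $W$ maps bounded disjoint sequences to null sequences. Every operator on a Banach lattice with this property is weakly compact \cite[Thm 5.61]{ab}.

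From \eqref{eq:norm} and \eqref{eq:W} we get $\norm{W}\le\norm{T}-\abs{\lambda}$, and the reverse inequality is trivial. Finally, if $T\ge0$, both summands in \eqref{eq:split} are positive, being band projections of $T^*\delta_t$. Hence $\lambda\ge0$, and $W\ge0$ by \eqref{eq:W}.
\end{proof}

\section{A uniform ergodic theorem}
\label{sec:ergodic}

Ces\`aro boundedness is necessary for mean ergodicity by the uniform boundedness principle. For positive operators on $E$ it is also sufficient, in a strong sense.

\begin{thm}\label{thm:ergodic}
Let $T$ be an operator on $E$ which is either positive and Ces\`aro bounded, or contractive. Then $T$ is uniformly mean ergodic, and $\{T^n:n\in\N\}$ is relatively compact in the operator norm.
\end{thm}

\begin{proof}
Write $T=\lambda I+W$ as in Theorem~\ref{thm:few}, and assume first that $\abs{\lambda}\ge1$. If $T$ is contractive, the norm identity gives $W=0$ and $T=\pm I$. If $T$ is positive, then $T-I=(\lambda-1)I+W\ge0$. Hence $T^k\ge k(T-I)$ for all $k$, and
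\[ M_n(T)\ge\tfrac{n-1}{2}(T-I)\ge0\qquad(n\in\N). \]
Ces\`aro boundedness now forces $T=I$. In both cases the assertions hold.

For $\abs{\lambda}<1$ we use the classical argument of Yosida and Kakutani \cite{yk}. Every AM-space has the Dunford--Pettis property \cite[Thm 5.85]{ab}, so $W^2$ is compact. After complexification, the spectral values of $T$ other than $\lambda$ are therefore poles of the resolvent, and they can accumulate only at $\lambda$. As $T$ is Ces\`aro bounded, we have $\norm{T^n}=O(n)$, so the spectral radius of $T$ is at most $1$. Let $\mu_1,\dots,\mu_m$ be the spectral values of modulus $1$, if there are any.

We claim that $\norm{(r\mu_j-T)^{-1}}=O\big(\frac1{r-1}\big)$ as $r\downarrow1$. For contractions this follows from the Neumann series. For positive $T$, the Neumann series shows that $(r\mu_j-T)^{-1}$ is dominated by
\[ (r-T)^{-1}=\Big(1-\frac1r\Big)\sum_{n=1}^\infty\frac{n}{r^n}M_n(T), \]
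whose norm is at most $\sup_n\norm{M_n(T)}/(r-1)$.

So the poles $\mu_j$ are simple. With the corresponding spectral projections $P_j$ we obtain
\[ T^n=\sum_{j=1}^m\mu_j^nP_j+T_0^n\qquad(n\in\N), \]
where $T_0$ has spectral radius less than $1$. Both assertions follow.
\end{proof}

We can now answer the question from the introduction.

\begin{cor}\label{cor:main}
There is a non-reflexive Banach lattice on which every positive power-bounded operator and every contraction is uniformly mean ergodic.
\end{cor}

\begin{proof}
For any ladder $\rho$, the functions $e_t$ with $t\in\rho$ are disjoint and of norm $1$. They span a copy of $c_0$ in $E$, so $E$ is not reflexive. Now apply Theorem~\ref{thm:ergodic}.
\end{proof}

\begin{rem}
Gerlach and Gl\"uck \cite[Thm 3.3]{gg} proved that a countably order complete Banach lattice is a KB-space if all positive, power-bounded, mean ergodic operators on it have relatively weakly compact orbits. By Theorem~\ref{thm:ergodic}, all these operators on $E$ even have relatively compact orbits. Yet the norm of $E$ is not order continuous, since the disjoint unit vectors $e_t$, $t\in\rho$, are dominated by $z_\rho$. So the completeness assumption is needed in their theorem, just as in Zaharopol's.
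\end{rem}

The last result shows that an uncountable construction cannot be avoided. It is a simple consequence of Zaharopol's theorem, and we do not claim it as new; compare \cite{raebiger}.

\begin{prop}\label{prop:qip}
Let $F$ be a Banach lattice with a quasi-interior point, for instance a separable one. If every positive power-bounded operator on $F$ is mean ergodic, then $F$ is reflexive.
\end{prop}

\begin{proof}
Banach lattices with order continuous norm are order complete. By \cite{zaharopol} it thus suffices to show that the norm of $F$ is order continuous. If it is not, there are $c>0$ and an order bounded disjoint sequence $(x_n)$ in $F_+$ with $\norm{x_n}\ge c$ \cite[Thm 2.4.2]{meyer}. Choose a quasi-interior point $u$ that dominates all $x_n$. Identify the ideal generated by $u$ with a space $C(K)$ in such a way that $u$ is the constant function $1$. Multiplication by $g:=1-\sum_n2^{-n}x_n\in C(K)$ extends to a positive contraction $T$ on $F$.

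Let $y:=\lim_kM_k(T)u$. Then $0\le y\le u$ and $gy=y$, so $y$ vanishes on each of the sets $\{x_n>0\}$. On this set $g\ge1-2^{-n}$, whence
\[ \abs{M_k(T)u-y}\ge(1-2^{-n})^kx_n\qquad(k,n\in\N). \]
Taking norms and letting $n\to\infty$ gives $\norm{M_k(T)u-y}\ge c$ for every $k$, a contradiction.
\end{proof}

\begin{rem}
The function $e_o$ is positive at every vertex and is therefore a weak order unit of $E$. So the quasi-interior point in Proposition~\ref{prop:qip} cannot be replaced by a weak order unit.
\end{rem}

\end{document}
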